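\documentclass[10pt,fleqn]{article}

\usepackage{amssymb}

\newcommand{\name}[1]{\begin{flushleft}
                       \LARGE \bf #1
                       \end{flushleft}\vspace{-3mm}}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\hspace*{-5pt}\begin{array}}
\newcommand{\ea}{\end{array}}
\newcommand{\eps}{\hat\varepsilon}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\pbf}[1]{\mbox{\mathversion{bold}$#1$}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\name{On the complete set of $\pbf{CP}$-noninvariant \\
equations for particles with zero mass}

\bigskip

\noindent
Fushchych and Grishchenko [1, 2] found that the massless Dirac equation
\be\label{dirac}
\gamma_\mu p^\mu \Psi(t,\pbf{x})=0
\ee
admits, besides the Weyl condition, two nonlocal Poincar\'e-invariant subsidiary conditions which violate $CP$. With $H=\gamma_0\gamma_kp_k$ and $E=|\pbf{p}|$, the three conditions are
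\be\label{old}
(1\pm\gamma_5)\Psi=0,\qquad
\left(1\pm\gamma_5\frac HE\right)\Psi=0,\qquad
\left(1\pm\frac HE\right)\Psi=0.
\ee
The strongest later result known to us is that of Fushchych and Nikitin [3]. The invariant conditions form a finite list, and for any spin there are exactly three types of two-component equations with respect to $P$, $T$, $C$. All of them are invariant under the Wigner time reflection $T$. This classification rests on two assumptions. The condition must be linear over the complex numbers, which excludes even the Majorana condition. The wave function must obey (\ref{dirac}), or its analogue for higher spin, which excludes the equation of Tokuoka and Sen Gupta [4].

Here we remove both assumptions. We find all Poincar\'e-invariant zero-mass equations, linear in the field and its conjugate, for any finite number of fields of types $(s,0)$ and $(0,s)$ with a given $s>0$.

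For $s=\frac12$ the result is as follows. Let $\eps={\rm sign}\,p_0$, and let $f(\eps)$ denote the operator equal to the number $f_+$ on positive frequencies and to $f_-$ on negative ones. Every two-component equation with invariant total probability is eq.~(\ref{dirac}) with either the second of the conditions (\ref{old}) or the condition
\be\label{new}
(1+\gamma_5)\left\{C+z(\eps)\right\}\Psi=0,\qquad z_+,z_-\in\CC\cup\{\infty\},
\ee
where $C$ is charge conjugation. These equations fall into exactly {\it nine} types with respect to $P$, $T$, $C$, and one type violates all seven of $P$, $T$, $C$, $CP$, $CT$, $PT$, $CPT$. The family (\ref{new}) contains a {\it continuum} of nonequivalent equations, which we distinguish by a sharp uncertainty relation.

We also list all complex-linear equations for a bispinor. Among them are
\be\label{A}
\left\{\gamma_\mu p^\mu+\frac12\varkappa(\eps)(1\pm\gamma_5)\right\}\Psi=0,
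\ee
\be\label{B}
\left\{\gamma_\mu p^\mu+\frac12\varkappa(\eps)(1\pm\gamma_5\eps)\right\}\Psi=0,
\qquad \varkappa_+,\varkappa_-\in\CC.
\ee
For general $\varkappa_\pm$, eq.~(\ref{A}) violates $CP$, $T$ and $CPT$ whatever constant matrices are used to define these operations.

Our method is that of the little group [5]. Nonunitary zero-mass representations were studied in [6, 7], and real unitary representations in [8]. The constant transformations which mix $\Psi$ with $\Psi^*$ are due to Pauli and G\"ursey [9] (see also [10]). The use of ${\rm sign}\,p_0$ to break $CPT$ in a Lorentz-invariant way is known for massive particles [11].

\medskip

{\bf 1.} We write $\Psi=(\xi,\eta)$ with two-component $\xi$, $\eta$, and choose
\[
\gamma_5\Psi=(\xi,-\eta),\qquad
\gamma_\mu p^\mu\Psi=(\pi_+\eta,\pi_-\xi),\qquad
\pi_\pm=p_0\pm\sigma_kp_k,
\]
where $p_0=i\partial/\partial t$, $p_k=-i\partial/\partial x_k$. A matrix $A\in SL(2,\CC)$ acts on $\xi$ by $A$, on $\eta$ by $\tilde A=(A^\dag)^{-1}$, and on momenta by $\pi_+\to A\pi_+\tilde A^{-1}$, $\pi_-\to\tilde A\pi_-A^{-1}$. This local transformation law is kept throughout. The antilinear operator $J\eta=i\sigma_2\eta^*$ satisfies
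\be\label{J}
J^2=-1,\qquad J\tilde A=AJ,\qquad J\pi_\pm=-\pi_\mp J,\qquad J\eps=-\eps J.
\ee
Hence a bispinor may be replaced by two spinors of the same kind,
\be\label{phi}
\phi=(\phi_1,\phi_2)=(\xi,J\eta),\qquad \phi^\dag\phi=\Psi^\dag\Psi,
\ee
and eq.~(\ref{dirac}) becomes $\pi_-\phi=0$.

More generally, let $\phi$ consist of $N$ symmetric spinors of rank $n=2s$, each index transforming by $A$. Now $J$ denotes complex conjugation followed by $i\sigma_2$ on every index. Let $K$ be the forward light cone without its vertex. A {\it wave packet} of zero mass is a function
\be\label{packet}
\phi=\alpha+J\beta,\qquad
(\alpha,\beta)(x)=\int_K w(p)\,e^{-ipx}\,\frac{d^3p}{E},\qquad w=(a,b),
\ee
where $w$ is square integrable and has compact support in $K$. The positive- and negative-frequency parts of $\phi$ are $\phi^+=\alpha$ and $\phi^-=J\beta$. A translation multiplies $w$ by $e^{ipy}$. A Lorentz transformation sends $w(p)$ to $S(A)w(\Lambda_A^{-1}p)$, where $S(A)$ acts by $A$ on the indices of $a$ and by $\tilde A$ on those of $b$.

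We identify an equation with the set $M$ of its wave-packet solutions, and assume nothing about its form. An {\it invariant equation} is any set $M$ which is stable under real linear combinations, translations and $SL(2,\CC)$, and is closed under $L^2$ limits of amplitudes supported in a common compact set.

\smallskip

\noindent
{\bf Theorem 1.} {\it The invariant equations are precisely the systems
\be\label{normal}
X_j\,\pi_-^{(1)}\cdots\pi_-^{(j)}\alpha+Y_j\,\pi_+^{(j+1)}\cdots\pi_+^{(n)}\beta=0,
\qquad j=0,1,\ldots,n,
\ee
where $\pi_\pm^{(i)}$ acts on the $i$-th spinor index and $X_j$, $Y_j$ are constant $2N\times N$ matrices. They are in one-to-one correspondence with the sequences of complex subspaces $W_0,\ldots,W_n$ of $\CC^N\oplus\CC^N$ such that
\be\label{chain}
(a,b)\in W_l\quad\Longrightarrow\quad
(a,0)\in W_{l-1}\ \ (l>0),\qquad (0,b)\in W_{l+1}\ \ (l<n).
\ee}

Thus the separation of frequencies is the only nonlocal operation that is ever needed. We call $\sum_l\dim W_l$ the number of components of the equation. It equals two for the Weyl equation and four for eq.~(\ref{dirac}).

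To prove the theorem, we first show that the amplitudes in $M$ may be multiplied by smooth {\it complex} functions. Let $g$ be smooth with compact support in the half-space $p_0>0$. Then $g(p)+g(-p)^*=\int f(y)e^{ipy}d^4y$ with $f$ real and rapidly decreasing, and on $K$ this function equals $g$. So for $w\in M$ the product $gw$ is a limit of real combinations of translates of $w$, and belongs to $M$.

Next, average $w\in M$ over $SL(2,\CC)$ with a real smooth weight of compact support. The result lies in $M$, and it is smooth because the group is transitive on $K$. It tends to $w$ when the weight is concentrated at the identity. Let $W(p)$ be the set of values at $p$ of the smooth elements of $M$. It is a complex subspace, and
\be\label{cov}
W(\Lambda_Ap)=S(A)W(p).
\ee
By the approximation just described, every $w\in M$ has $w(p)\in W(p)$ almost everywhere. Conversely, near any point of $K$ finitely many smooth elements of $M$ form a basis of $W(p)$. By a partition of unity, $M$ contains every smooth amplitude with values in $W(p)$, and by closure it contains every amplitude with such values. Any family $W(p)$ obeying (\ref{cov}) defines an invariant equation in this way. Hence the invariant equations correspond one-to-one to the subspaces $W=W(q)$, $q=(1,0,0,1)$, which are stable under the little group
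\be\label{little}
A=\left(\begin{array}{cc}e^{i\omega}&\zeta\\0&e^{-i\omega}\end{array}\right),
\qquad \omega\in{\mathbb R},\quad\zeta\in\CC.
\ee

Let $a_l,b_l\in\CC^N$ be the components of $a$, $b$ having $l$ indices equal to 2. The diagonal matrices (\ref{little}) multiply $(a_l,b_l)$ by $e^{i(n-2l)\omega}$, so that $W=W_0\oplus\cdots\oplus W_n$. The remaining generators act by
\be\label{null}
\delta a_l=\zeta(n-l)a_{l+1},\qquad \delta b_l=-\zeta^*\,l\,b_{l-1}.
\ee
Take $\zeta=1$ and $\zeta=i$. Since $W$ is complex, it must be stable under the two maps in (\ref{null}) separately, and this is (\ref{chain}). The group (\ref{little}) is connected, so (\ref{chain}) is also sufficient.

The two terms in (\ref{normal}) transform alike, and therefore every system (\ref{normal}) is invariant. At $p=q$ we have $\pi_+={\rm diag}(2,0)$, $\pi_-={\rm diag}(0,2)$, and its $j$-th equation reads
\[
2^jX_ja_j+2^{n-j}Y_jb_j=0,\qquad X_ja_l=0\ \ (l>j),\qquad Y_jb_l=0\ \ (l<j).
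\]
Given $W$, choose $X_j$, $Y_j$ so that the first relation says $(a_j,b_j)\in W_j$. The other two then say $(a_l,0)\in W_j$ for $l>j$ and $(0,b_l)\in W_j$ for $l<j$. They follow from $(a_l,b_l)\in W_l$ by repeated use of (\ref{chain}). So this system defines exactly $W$, and the theorem is proved.

\medskip

{\bf 2.} From now on $s=\frac12$. We single out the equations for which $\phi^\dag\phi$ can serve as a probability density.

\smallskip

\noindent
{\bf Theorem 2.} {\it The integral $\int\phi^\dag\phi\,d^3x$ is Poincar\'e invariant on the solutions of an invariant equation if and only if the equation has the form
\be\label{V}
\pi_-\phi=0,\qquad \phi^+\in\CC^2\otimes V_+,\qquad \phi^-\in\CC^2\otimes V_-,
\ee
where $V_\pm$ are arbitrary subspaces of $\CC^N$. For a bispinor, the two-component equations of this kind are eq.~{\rm(\ref{dirac})} with {\rm(\ref{new})} or with the second condition in {\rm(\ref{old})}.}

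\smallskip

On the solutions of $\pi_-\phi=0$ the integral is the charge of a conserved current, and so is invariant. Conversely, let $w$ be supported near $q$. Then $\alpha$ and $J\beta$ have disjoint spatial spectra, and the integral equals $(2\pi)^3\int|w|^2E^{-2}d^3p$. Take for $w$ a smooth element of $M$ times a cut-off function, apply (\ref{little}) with $\omega=0$, and shrink the support to $q$. Since $d^3p/E$ is invariant, we find that
\[
|a_0+\zeta a_1|^2+|b_1-\zeta^*b_0|^2
\]
is independent of $\zeta$ for every vector of $W$. Hence $a_1=b_0=0$ on $W$, which means $\pi_-\phi=0$. Then $W_0=V_+\oplus0$ and $W_1=0\oplus V_-^*$, where the star is complex conjugation, and (\ref{chain}) imposes no restriction. This gives (\ref{V}).

Now let $N=2$ and $\dim V_++\dim V_-=2$. If one of the subspaces is zero, then $\xi$ has only one sign of frequency and $\eta$ only the other. This is the second condition in (\ref{old}). Otherwise $V_\pm$ are two lines,
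\be\label{lines}
\phi_2^+=z_+\phi_1^+,\qquad \phi_2^-=z_-\phi_1^-,
\ee
where $z_\pm=\infty$ means $\phi_1^\pm=0$. Since $C\Psi=(-J\eta,J\xi)$, this is (\ref{new}), and the proof is complete.

The Weyl conditions are the points $z_+=z_-=0$ and $z_+=z_-=\infty$. The other points with $z_+=z_-$, among them the Majorana condition, are their Pauli--G\"ursey transforms. The third condition in (\ref{old}) is $\{z_+,z_-\}=\{0,\infty\}$.

The system (\ref{V}) can also be written as one equation. Let $Q_\pm$ be the orthogonal projectors on $V_\pm$, and put
\be\label{Pi}
\Pi=\frac12\left(1+\frac{\sigma_kp_k}{E}\right)Q_++\frac12\left(1-\frac{\sigma_kp_k}{E}\right)Q_-.
\ee
This is an orthogonal projector commuting with $\pi_-$. For any $\varkappa\ne0$ the equation
\[
\left\{\Pi\,\pi_-+\varkappa(1-\Pi)\right\}\phi=0
\]
is equivalent to (\ref{V}), as one sees by applying $1-\Pi$ and $\Pi$ to it.

\medskip

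{\bf 3.} We take the usual operators $C$ and
\[
P\Psi=(\eta,\xi)(t,-\pbf{x}),\qquad T\Psi=(J\xi,J\eta)(-t,\pbf{x}).
\]
A product of these operators is called a symmetry if it preserves the equation after multiplication by some phase factor $e^{i\omega+i\omega'\gamma_5}$. The symmetries form a subgroup of the group of order eight generated by $P$, $T$, $C$ modulo phases. We call this subgroup the {\it type} of the equation.

\smallskip

\noindent
{\bf Theorem 3.} {\it The two-component bispinor equations of Theorem~2 have exactly nine types: the eight groups generated by the subsets of $\{T,\,CP,\,PT\}$, and the group $\{1,T,C,CT\}$. For $z_\pm\ne0,\infty$, condition {\rm(\ref{new})} is
\[
\ba{ll}
T\mbox{-invariant}&\mbox{if and only if}\quad z_+/z_-\ \mbox{is real},\\
CP\mbox{-invariant}&\mbox{if and only if}\quad |z_+|=|z_-|,\\
PT\mbox{-invariant}&\mbox{if and only if}\quad |z_+z_-|=1,
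\ea
\]
and a product of distinct operators from these three is a symmetry only when each factor is.}

\smallskip

Indeed, in the variables (\ref{phi}),
\[
P\phi=(-J\phi_2,J\phi_1)(t,-\pbf{x}),\qquad T\phi=J\phi(-t,\pbf{x}),\qquad
C\phi=-(\phi_2,\phi_1).
\]
Here $P$ interchanges the two signs of frequency of $\phi$, while $T$ and $C$ keep them. Substitution in (\ref{lines}) gives
\be\label{PTC}
P:\ z_\pm\to-1/z_\mp^*,\qquad T:\ z_\pm\to z_\pm^*,\qquad C:\ z_\pm\to1/z_\pm .
\ee
The phase factor multiplies both $z_\pm$ by $e^{-2i\omega}$. So for $z_\pm\ne0,\infty$ the condition is determined up to a phase by
\[
\delta=\arg(z_+/z_-)\ \ ({\rm mod}\ 2\pi),\qquad u=\ln|z_+/z_-|,\qquad v=\ln|z_+z_-|,
\]
and these three numbers are arbitrary. By (\ref{PTC}), $T$ changes the sign of $\delta$ alone, $CP$ that of $u$ alone, and $PT$ that of $v$ alone. This proves the criteria and shows that all eight groups occur.

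If one of $z_\pm$ is $0$ or $\infty$, a phase makes the other real or infinite, so $T$ is a symmetry. By (\ref{PTC}), $C$ is not. The type is then generated by $T$, by $T$ and $CP$, or by $T$ and $PT$. Finally, the second condition in (\ref{old}) says that $\phi$ has one sign of frequency, so its type is $\{1,T,C,CT\}$. The theorem is proved.

Three of the nine types are those of (\ref{old}), and the full group is the type of the Majorana condition. The remaining five require $z_+\ne z_-$ and lie outside the list of [3]. For example, $z_+=1$, $z_-=i$ conserves $CP$ and violates $T$ and $CPT$, while $z_+=1$, $z_-=2i$ violates all seven operations.

\medskip

{\bf 4.} We now show that the conditions (\ref{new}) cannot all be obtained from (\ref{old}) by a change of variables which respects the probability density and the energy. In this paragraph we admit all square-integrable solutions of (\ref{V}), and $\|\cdot\|$ is the $L^2$ norm at a fixed time.

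\smallskip

\noindent
{\bf Theorem 4.} {\it Let $V_\pm$ be not both zero, and let $\mu$ be the largest eigenvalue of $Q_++Q_-$. For every solution of {\rm(\ref{V})} and every point $\pbf{y}$,
\be\label{unc}
\left\|\,|\pbf{x}-\pbf{y}|\,\phi\right\|\;\|E\phi\|\ \ge\ \Gamma\,\|\phi\|^2,
\qquad \Gamma=1+\sqrt{\frac94-\mu},
\ee
and equality is attained by a nonzero solution. For the condition {\rm(\ref{new})},
\be\label{theta}
\Gamma=1+\sqrt{\frac54-\cos\theta},\qquad
\cos\theta=\frac{|1+z_+^*z_-|}{\sqrt{(1+|z_+|^2)(1+|z_-|^2)}},
\ee
where $0\le\theta\le\pi/2$ and infinite $z_\pm$ are understood as limits.}

\smallskip

By translation invariance we may take $\pbf{y}=0$, and we may assume both norms on the left finite. Let $F(\pbf{p})$ be the spatial Fourier transform of $\phi$. The only restriction on it is $\Pi F=F$. We estimate the angular and radial parts of $\|\nabla F\|^2=\|\,|\pbf{x}|\phi\|^2$ in turn.

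Let $g$ be the restriction of $F$ to a sphere $E={\rm const}$, and let $\langle\cdot\rangle$ denote the mean over directions. Put $m=\langle g\rangle$. From (\ref{Pi}) we have $\langle\Pi\rangle=\frac12(Q_++Q_-)$, whence
\[
|m|^2=\langle m^\dag g\rangle=\langle(\Pi m)^\dag g\rangle
\le\sqrt{\mu/2}\;|m|\,\langle|g|^2\rangle^{1/2}.
\]
The first nonzero eigenvalue of the Laplacian on the unit sphere is 2. So the angular gradient satisfies, on almost every sphere,
\be\label{ang}
\langle|\nabla_\Omega g|^2\rangle\ge2\left(\langle|g|^2\rangle-|m|^2\right)
\ge(2-\mu)\langle|g|^2\rangle .
\ee
Define $\nu\ge0$ by $\nu(\nu+1)=2-\mu$, so that $\nu+\frac32=\Gamma$. Using (\ref{ang}) and integrating by parts in $E$, we obtain
\[
\|\nabla F\|^2\ge\int\left(|\partial_EF|^2+\frac{\nu(\nu+1)}{E^2}|F|^2\right)d^3p
=\left\|\partial_EF-\frac\nu EF\right\|^2,
\]
\[
-{\rm Re}\int EF^\dag\left(\partial_EF-\frac\nu EF\right)d^3p=\left(\nu+\frac32\right)\|F\|^2 .
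\]
The two identities hold for all smooth $F$ of compact support, and extend to our $F$ by density and Hardy's inequality $\|F/E\|\le2\|\nabla F\|$. The Schwarz inequality now gives (\ref{unc}).

For equality take
\[
F=E^\nu e^{-E^2/2}\,\Pi\chi,\qquad (Q_++Q_-)\chi=\mu\chi,
\]
with a constant $\chi\ne0$. The function $\Pi\chi$ contains only spherical harmonics of degrees 0 and 1. Its mean is $\frac\mu2\chi$ and its mean square is $\frac\mu2|\chi|^2$, so both inequalities in (\ref{ang}) become equalities. The Schwarz inequality does too, since $\partial_EF-\nu F/E=-EF$. Finally, $\theta$ is the angle between the lines (\ref{lines}), and the eigenvalues of $Q_++Q_-$ are $1\pm\cos\theta$. This gives (\ref{theta}) and completes the proof.

Call two equations {\it equivalent} if there is a one-to-one correspondence between their solutions which preserves the density $\Psi^\dag\Psi$ at $t=0$ and the norm $\|H\Psi\|=\|E\phi\|$. The correspondence need not be linear or local.

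\smallskip

\noindent
{\bf Corollary.} {\it Two conditions {\rm(\ref{new})} are equivalent if and only if they have the same $\theta$. For $0<\theta<\pi/2$ they are equivalent to none of the conditions {\rm(\ref{old})}, and each such class contains a condition violating all seven discrete operations.}

\smallskip

An equivalence preserves the best constant $\Gamma$, which increases strictly with $\theta$. For the conditions (\ref{old}) one has $\mu=2$ or $\mu=1$, and these give the end values $\frac32$ and $1+\frac{\sqrt5}2$. Conversely, two pairs of lines with the same angle are related by $\phi\to G\phi$ with a unitary $2\times2$ matrix $G$, and this is an equivalence. For the last assertion start from $z_+=0$, $z_-=\tan\theta$ and apply the map $z\to(z+i\tau)/(1+i\tau z)$, which comes from a unitary $G$. As $\tau\to+0$ we get $\delta\to\pi/2$ and $u,v\to-\infty$, so by Theorem~3 no symmetry survives for small $\tau>0$.

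The end value $1+\frac{\sqrt5}2$ was found for positive-energy Dirac particles in the ultrarelativistic limit in [12], by a variational calculation with spherically symmetric amplitudes. Formula (\ref{theta}) joins it to the Heisenberg value $\frac32$, and shows that every intermediate value belongs to a Poincar\'e-invariant equation.

\smallskip

\noindent
{\bf Note 1.} There is no conflict with [3]. The new conditions, like that of Majorana, are not preserved by $\Psi\to i\Psi$; their solutions form a complex Hilbert space with $i\gamma_5$ as the imaginary unit. The angle $\theta$ is an invariant of the representation together with its probability density. If the density is disregarded, a nonunitary $G$ relates any two conditions with $\theta>0$. Likewise, Theorem~3 refers to the usual $P$, $T$, $C$. If Pauli--G\"ursey matrices are admitted into their definition, $T$ and $CP$ can be restored in (\ref{new}), because each class contains $z_\pm=\pm\tan(\theta/2)$. We shall see that for eq.~(\ref{A}) this is in general impossible.

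\medskip

{\bf 5.} Lastly we consider equations for a bispinor which are complex linear in the ordinary sense, but need not imply (\ref{dirac}).

\smallskip

\noindent
{\bf Theorem 5.} {\it Every complex-linear invariant equation for a bispinor is obtained by imposing on the wave packets, independently for each sign of frequency, one of the systems
\be\label{list}
\ba{lll}
{\rm(a)}\ \ \Psi=0;&
{\rm(b)}\ \ \pi_-\xi=0,\ \ \eta=0;\quad&
{\rm(c)}\ \ \pi_-\xi=0,\ \ \pi_+\eta+\varkappa\xi=0;\vspace{1mm}\\
{\rm(d)}\ \ \xi=0;\quad&
{\rm(e)}\ \ \pi_-\xi=0;&
{\rm(f)}\ \ \mbox{no condition},
\ea
\ee
where $\varkappa\in\CC$, or its mirror image $\xi\leftrightarrow\eta$, $\pi_+\leftrightarrow\pi_-$.}

\smallskip

Multiplication of the amplitude $w$ by $i$ is the map $\Psi\to i\eps\Psi$, and by paragraph~1 it preserves $M$. If $M$ is also stable under $\Psi\to i\Psi$, it is stable under $\eps$ and splits into its two frequency parts. Both $\Psi^+(x)$ and $\Psi^-(-x)$ are pairs $(\alpha,\beta)$ of the form (\ref{packet}) with $N=n=1$, so Theorem~1 applies to each.

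Suppose that $W_1$ contains a vector with $a_1\ne0$ and $W_0$ a vector with $b_0\ne0$. Then (\ref{chain}) gives $W_0=W_1=\CC^2$, which is (f). Otherwise, up to the mirror image, $a_1=0$ on $W$, that is, $\pi_-\xi=0$. If $W_1=0$, then $b_0=0$ by (\ref{chain}), and we have (a) or (b). If $W_1\ne0$, then $W_0$ is arbitrary. The cases $W_0=0$, $W_0=\{2b_0+\varkappa a_0=0\}$, $W_0=\{a_0=0\}$ and $W_0=\CC^2$ give the mirror image of (b), and then (c), (d) and (e). This proves the theorem.

Choosing (c) or its mirror image for each sign of frequency, we obtain exactly eqs.~(\ref{A}) and (\ref{B}). Since $\pi_+\pi_-=p_\mu p^\mu$, they imply $p_\mu p^\mu\Psi=0$ by themselves, for all $\varkappa_\pm$. For $\varkappa_+=\varkappa_-$, eq.~(\ref{A}) is the equation of [4]. By Theorem~2, the integral $\int\Psi^\dag\Psi\,d^3x$ is invariant for these equations only when $\varkappa_+=\varkappa_-=0$.

We now allow a reflection $x\to x'$ to be represented by any invertible map $\Psi(x)\to R\Psi(x')+R'\Psi^*(x')$ with constant matrices which has the usual commutation relations with the Lorentz transformations. Space reflection then covers both $P$ and $CP$, time reflection both $T$ and $CT$, and total reflection both $PT$ and $CPT$.

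\smallskip

\noindent
{\bf Theorem 6.} {\it Let $\varkappa_\pm\ne0$ and $r=\varkappa_+/\varkappa_-$. Equation {\rm(\ref{A})} admits a time reflection if and only if $r$ is real, a space reflection if and only if $|r|=1$, and a total reflection if and only if $r=\pm1$. Equation {\rm(\ref{B})} admits neither a space reflection nor a total reflection.}

\smallskip

It suffices to take the upper signs. The representations $A$ and $A^*$ are irreducible and nonequivalent. Hence a constant real-linear map of $\phi$ commuting with $SL(2,\CC)$ is a complex $2\times2$ matrix $G$ acting on $(\phi_1,\phi_2)$. The admitted time, space and total reflections are therefore $GT$, $GI$ and $GIT$, where $I\phi=J\phi(t,-\pbf{x})$.

Put $D=-J\pi_-$. By (\ref{J}), eq.~(\ref{A}) reads
\be\label{D}
D\phi_1=0,\qquad D\phi_2=\varkappa(\eps)\phi_1 ,
\ee
and $\phi_1$ runs through all wave packets obeying the Weyl equation. Suppose that $G$ carries (\ref{D}) into the same system with constants $\varkappa'_\pm$. As $D$ is antilinear, the first equation requires $G_{12}=0$, and the second gives $\varkappa'_\pm=(G_{22}^*/G_{11})\varkappa_\pm$. So such a $G$ exists if and only if $r'=r$.

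The antilinear operator $T$ commutes with $D$ and $\eps$, while the antilinear operator $I$ anticommutes with both. They replace $\varkappa_\pm$ by $\varkappa_\pm^*$ and by $-\varkappa_\mp^*$ respectively. Thus $T$, $I$, $IT$ send $r$ to $r^*$, $1/r^*$, $1/r$, and the assertions on (\ref{A}) follow.

For eq.~(\ref{B}) we find $D\phi=(J\varkappa_-\eta^-,\,\varkappa_+\xi^+)$. This contains only positive frequencies and does not vanish on all solutions. The operators $G$ and $T$ keep the sign of these frequencies and $I$ reverses it, which proves the last assertion.

\smallskip

\noindent
{\bf Note 2.} In (\ref{A}) one may replace $\eps$ by $H/E$, because it acts only on a spinor obeying the Weyl equation. In (\ref{B}) one may not. For real $\varkappa_+=\varkappa_-\ne0$ the replacement gives eq.~(4) of [1]. For an unrestricted $\Psi$ that equation has massive solutions of one helicity only, and so is not Lorentz invariant. In [2, 3] the wave function is projected beforehand, which removes these solutions. Equation (\ref{B}) is invariant with no projection.

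\smallskip

\noindent
{\bf Note 3.} The Hamiltonian of (\ref{A}) is $H$ plus a nilpotent term anticommuting with $H$. Such Hamiltonians were considered in [13], which we know through the account in [3], and we claim no priority for individual ones. In [3] they are reduced to $H$ by a nonlocal similarity. That similarity does not respect the bispinor transformation law. Indeed, the solutions of (\ref{dirac}) are spanned by minimal invariant subspaces. By (\ref{list}) every minimal complex invariant subspace obeys (\ref{dirac}), so the solutions of (\ref{A}) and (\ref{B}) with $\varkappa_\pm\ne0$ are not so spanned.

\medskip

Thus the three known types of two-component equations are part of a set of nine, and the Weyl condition is joined to the energy-sign condition of [1] by a continuum of nonequivalent equations. Poincar\'e invariance alone enforces none of the seven discrete symmetries. Every zero-mass equation for fields of types $(s,0)$ and $(0,s)$ that is invariant in the sense of paragraph~1 is contained in (\ref{normal}).

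\medskip

\begin{enumerate}

\footnotesize

\item Fushchych W.I., Grishchenko A.L., {\it Lett. Nuovo Cimento}, 1970, {\bf 4}, 927, {\tt quant-ph/0206078};\\
Fushchych W.I., {\it Nucl. Phys. B}, 1970, {\bf 21}, 321, {\tt quant-ph/0206077}.

\item Fushchych W.I., Grishchenko A.L., Preprint ITF-70-88E, Kyiv, 1970, {\tt quant-ph/0206079}.

\item Fushchych W.I., Nikitin A.G., {\it Lett. Nuovo Cimento}, 1973, {\bf 7}, 439, {\tt quant-ph/0206109}.

\item Tokuoka Z., {\it Progr. Theor. Phys.}, 1967, {\bf 37}, 603;\\
Sen Gupta N.D., {\it Nucl. Phys. B}, 1968, {\bf 4}, 147.

\item Wigner E.P., {\it Ann. Math.}, 1939, {\bf 40}, 149;\\
Weinberg S., {\it Phys. Rev.}, 1964, {\bf 134}, B882.

\item Barut A.O., Raczka R., {\it Ann. Inst. H. Poincar\'e A}, 1972, {\bf 17}, 111.

\item Seetharaman M., Simon M.T., Mathews P.M., {\it Nuovo Cimento A}, 1972, {\bf 12}, 788.

\item Pedro L., On the real representations of the Poincare group, {\tt arXiv:1309.5280}.

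\item Pauli W., {\it Nuovo Cimento}, 1957, {\bf 6}, 204;\\
G\"ursey F., {\it Nuovo Cimento}, 1958, {\bf 7}, 411.

\item Gaeta G., Rodriguez M.A., A hyperhamiltonian approach to symmetry of the Dirac equation, {\tt arXiv:2611.21090}.

\item Fujikawa K., Tureanu A., Lorentz invariant CPT breaking in the Dirac equation, {\tt arXiv:1607.01409}.

\item Bialynicki-Birula I., Bialynicka-Birula Z., Heisenberg uncertainty relation for relativistic electrons, {\it New J. Phys.}, 2019, {\bf 21}, {\tt arXiv:1903.11575}.

\item Santhanam T.S., Tekumalla A.R., {\it Lett. Nuovo Cimento}, 1972, {\bf 3}, 190.

\end{enumerate}
\end{document}
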